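\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp central limit theorems for geometric statistics of point processes with decaying correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n^\xi$ be a sum of stabilizing scores over a stationary point process in a cube of volume $n$ in $\R^d$. B\l aszczyszyn, Yogeshwaran and Yukich proved that $H_n^\xi$ is asymptotically normal when the correlation functions decay exponentially, with constants $O(k^{ak})$ for some $a<1$, and the variance grows like a power of $n$. We extend this to all $a<2$ and show that it fails at $a=2$. The new range contains permanental processes and the zeros of the Gaussian entire function. We also dispense with the assumed rate of variance growth. The variance is a polynomial in $n^{1/d}$ up to a vanishing error, so normality holds whenever the variance is unbounded. Moreover, the variance is at least of surface order unless an explicit add-one cost vanishes. This gives unconditional central limit theorems for Boolean models and nearest neighbors graphs. For weighted sums with merely measurable test functions, polynomial variance growth is shown to be the optimal hypothesis.
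\end{abstract}

\section{Introduction and main results}

Many quantities attached to a finite set $\X\subset\R^d$, such as the length of a proximity graph or the volume of a union of balls, have the form $H(\X)=\sum_{x\in\X}\xi(x,\X)$, where the score $\xi$ depends mainly on the points near $x$. Let $\cP$ be a stationary point process on $\R^d$, $d\ge2$. Put $L=n^{1/d}$, $W_n=[-L/2,L/2]^d$ and $\cP_n=\cP\cap W_n$. We study
\[
H_n^\xi=H(\cP_n),\qquad \mu_n^\xi(f)=\sum_{x\in\cP_n}f(x/L)\,\xi(x,\cP_n),
\]
where $f$ is a bounded measurable function on $W_1$.

B\l aszczyszyn, Yogeshwaran and Yukich \cite[Theorem 1.14]{BYY} proved that $\mu_n^\xi(f)$ is asymptotically normal for input with fast decay of correlations, under two substantial restrictions. First, unless $\xi$ is a local $U$-statistic, the decay constants must be $O(k^{ak})$ with $a<1$. This makes a factorial moment expansion converge. It excludes permanental processes in general, and it could not be verified there for the zeros of the Gaussian entire function. Second, they assume
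\begin{equation}\label{vlb}
\Var\mu_n^\xi(f)=\Omega(n^\nu)\quad\text{for some }\nu>0,
\end{equation}
and their applications are conditional on this bound.

Later work has gone in other directions. Fenzl \cite{Fe} obtained rates for $a<1$ and volume-order variance. Cong and Xia \cite{CX} and Cong, Xia and Yukich \cite{CXY} obtained Wasserstein rates under mixing assumptions and \eqref{vlb} with $\nu>2/3$. The recent paper \cite{BYY2} treats dependent marks and a weaker form of localization, and it removes the power growth condition that \cite{BYY} imposes on $\xi$. It still relies on factorial moment expansions and on an assumed variance lower bound.

One would hope that decay of correlations, stabilization and a diverging variance suffice for normality. We show that this is false, for two separate reasons, and we locate both thresholds. The range of $a$ is exactly $a<2$. For smooth $f$, and so for $H_n^\xi$, an unbounded variance is enough, whereas for measurable $f$ the bound \eqref{vlb} cannot be weakened. We also give a criterion for \eqref{vlb} that is easy to check in examples.

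We write $B_r(x)$ for closed balls, $B_r=B_r(0)$, $Q_z=z+[0,1)^d$, and $\PP_x,\E_x$ for Palm probabilities and expectations. The symbol $O(t^{-\infty})$ means $O(t^{-m})$ for every $m$. Constants $c,C$ may change from line to line.

\subsection{Admissible point processes}

Throughout, $\cP$ is simple and stationary, with intensity $\rho\in(0,\infty)$ and correlation functions $\rho^{(k)}$ of all orders. It has \emph{fast decay of correlations} in the sense of \cite{BYY}:
\begin{equation}\label{decay}
\bigl|\rho^{(p+q)}(x_1,\dots,x_{p+q})-\rho^{(p)}(x_1,\dots,x_p)\rho^{(q)}(x_{p+1},\dots,x_{p+q})\bigr|\le C_{p+q}\,\phi(c_{p+q}s).
\end{equation}
Here $s$ is the distance between the two groups of points, $C_k\ge1$ is non-decreasing, $c_k>0$, and $\phi:\R_+\to[0,1]$ satisfies $\phi(s)=O(s^{-\infty})$. It follows that $\rho^{(k)}\le kC_k\max(\rho,1)^k$ \cite[Section 1.1]{BYY}. In particular, counts in bounded sets have all moments.

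\begin{definition}
The input $\cP$ is of \emph{class (B)} if it also satisfies the following.
\begin{itemize}
\item[(B1)] There is $\theta\in(0,1]$ such that, for all large $s$, the left side of \eqref{decay} is at most $e^{-s^\theta}$ whenever $p+q\le s^\theta$ and the groups are at distance at least $s$.
\item[(B2)] $\E\exp(\cP(W_1)^\alpha)<\infty$ for some $\alpha>1/2$.
\end{itemize}
\end{definition}

Both conditions hold if
\begin{equation}\label{range}
c_k\equiv1,\qquad \phi(s)\le Ce^{-s^b}\ \text{ with } b>0,\qquad C_k\le (Ck)^{ak}\ \text{ with } a<2 .
\end{equation}
Indeed, (B1) then holds for any $\theta<\min(b,1)$. For (B2), take $a\ge1$ and expand powers in falling factorials:
\begin{equation}\label{counts}
\E\,\cP(W_1)^k\le\sum_{l\le k}\binom kl l^{k-l}(Cl)^{al}\le (C'k)^{ak}.
\end{equation}
This gives (B2) for every $\alpha<1/a$.

\subsection{Admissible score functions}

Scores are measurable and translation invariant, and $\xi(x,\X)=0$ if $x\notin\X$. The \emph{radius of stabilization} $R(x,\X)$ is the least $r\in\mathbb N$ such that $\xi(x,\mathcal Y)=\xi(x,\X)$ for all locally finite $\mathcal Y$ that agree with $\X$ on $B_r(x)$. It is $\infty$ if there is no such $r$. The event $\{R\le t\}$, and the value of $\xi$ on this event, are determined by $\X\cap B_t(x)$.

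\begin{definition}
The pair $(\xi,\cP)$ is of \emph{class (B)} if $\cP$ is of class (B) and
\begin{equation}\label{S}
\sup_n\ \operatorname*{ess\,sup}_{x\in W_n}\ \E_x\bigl[\,|\xi(x,\cP_n)|^m+\min(R(x,\cP_n),L)^m\bigr]<\infty\qquad\text{for all }m.
\end{equation}
As in \cite{BYY}, the pair is of \emph{class (A1)} if $H$ is a $U$-statistic with a bounded kernel of finite range, $\xi$ is the corresponding score, and $\cP$ satisfies \eqref{decay}. In that case \eqref{S} is automatic. We call pairs of either class \emph{admissible}.
\end{definition}

Class (B) contains all pairs of class (A2) covered by \cite[Theorem 1.14]{BYY}. (We read the exponential decay conditions of that paper as upper bounds, which is how they are used there.)

Let $\HH=\{y\in\R^d:y_1\le0\}$. Under $\PP_0$, the effect of the point at the origin on the half-space configuration is measured by
\[
\Delta_T(\cP)=\sum_{y\in\cP\cap\HH\cap B_T}\bigl[\xi(y,\cP\cap\HH)-\xi(y,\cP\cap\HH\setminus\{0\})\bigr].
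\]

\begin{definition}
The pair $(\xi,\cP)$ is \emph{non-degenerate} if $\Delta_T$ does not tend to $0$ in $\PP_0$-probability as $T\to\infty$.
\end{definition}

Any other coordinate half-space would serve equally well, with the obvious changes below.

\subsection{From decay of correlations to mixing}

Let $\cP'$ be an independent copy of $\cP$. For disjoint bounded Borel sets $A,B$, put
\[
\beta(A,B)=\sup_{|F|\le1}\bigl|\E F(\cP\cap(A\cup B))-\E F((\cP\cap A)\cup(\cP'\cap B))\bigr|.
\]
The next result replaces the factorial moment expansion.

\begin{theorem}\label{mix}
Let $\cP$ be of class (B). There is $\delta\in(0,1)$ such that, for all large $s$, we have $\beta(A,B)\le e^{-s^\delta}$ whenever $d(A,B)\ge s$ and each of $A,B$ is covered by $s^\delta$ unit cubes.
\end{theorem}

Poinas \cite{Po} bounded such coefficients by a series in the correlation functions, assuming $\E\,4^{\cP(A)}<\infty$. We use only finitely many correlation functions. The tool is the Chebyshev form of inclusion--exclusion due to Linial and Nisan \cite{LN}.

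\subsection{Main results}

Asymptotic normality means that the statistic, centered by its mean and divided by its standard deviation, converges in law to a standard normal variable $N$. Let $\mathsf F$ be the relative interior of the facet $W_1\cap\{x_1=1/2\}$.

\begin{theorem}\label{clt}
Let $(\xi,\cP)$ be admissible. Then $\mu_n^\xi(f)$ is asymptotically normal in each of the following cases.
\begin{itemize}
\item[(i)] The bound \eqref{vlb} holds.
\item[(ii)] $f\in C^d(W_1)$ and $\sup_n\Var\mu_n^\xi(f)=\infty$.
\item[(iii)] $(\xi,\cP)$ is non-degenerate, and $f$ is continuous and non-zero at some point of $\mathsf F$.
\end{itemize}
In particular, $H_n^\xi$ is asymptotically normal unless its variance is bounded.
\end{theorem}

Cases (ii) and (iii) rest on the following description of the variance.

\begin{theorem}\label{var}
Let $(\xi,\cP)$ be admissible.
\begin{itemize}
\item[(i)] For $f\in C^d(W_1)$ there are real numbers $v_0,\dots,v_d$ such that
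\[
\Var\mu_n^\xi(f)=\sum_{j=0}^d v_j\,n^{j/d}+o(1).
\]
For $f\equiv1$ the error is $O(n^{-\infty})$.
\item[(ii)] In case (iii) of Theorem \ref{clt}, $\Var\mu_n^\xi(f)=\Omega(n^{(d-1)/d})$.
\end{itemize}
\end{theorem}

Finally, the hypotheses are sharp in two respects.

\begin{theorem}\label{sharp}
Let $d\ge2$.
\begin{itemize}
\item[(i)] There are a process satisfying \eqref{range} with $a=2$, and a bounded score that stabilizes at a stretched exponential rate under Palm measures of all orders, with the following property. We have $\Var H_n^\xi\ge n$ for all $n$, but no affine normalization of $H_n^\xi$ converges in law to $N$.
\item[(ii)] For every positive function $g(n)=n^{o(1)}$ there are a pair of class (B) and an indicator function $f$ with the following property. We have $\Var\mu_n^\xi(f)\ge g(n)$ for all large $n$, but no affine normalization of $\mu_n^\xi(f)$ converges in law to $N$.
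\end{itemize}
\end{theorem}

\paragraph{Remarks.}
(i) \emph{The threshold $a=2$.} This is the borderline of determinacy in the Stieltjes moment problem. The process in Theorem \ref{sharp}(i) satisfies (B1) and $\E\exp(c\,\cP(W_1)^{1/2})<\infty$, so the exponent in (B2) is sharp as well.

(ii) \emph{Variance asymptotics.} If $\Var H_n^\xi=o(n)$, then Theorem \ref{var}(i) shows that $n^{-(d-1)/d}\Var H_n^\xi$ converges. This was proved in \cite[Theorem 1.15]{BYY} for sums without boundary effects, following \cite{MY}, and was left open there for $H_n^\xi$. Krishnapur and Yogeshwaran \cite{KY} give expansions for smooth statistics of stationary random measures. The new point here is that the scores feel the faces of the window.

(iii) \emph{Lower bounds.} Surface-order bounds are known for point counts, and for indicator statistics of stationary measures with atoms \cite{Be,NS,KY}. They do not apply to $H_n^\xi$, whose boundary effects can also be of surface order. Add-one costs give lower bounds for Poisson input \cite{PY}, by arguments that insert points. We move the window instead, so rigid processes are allowed.

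(iv) \emph{Scope.} Moment conditions that involve only one-point Palm measures were already used in \cite{CX,CXY}. We obtain no rates of convergence, and we do not treat the marked models of \cite{BYY2}. We do not claim that (B1) is necessary.

\section{Examples and applications}

\subsection{Examples of input of class (B)}

Consider a stationary $\alpha$-determinantal or $\alpha$-permanental process whose kernel satisfies $|K(x,y)|\le Ce^{-|x-y|^b}$. Its $k$-point function is a sum of $k!$ products indexed by permutations. Every permutation that mixes the two groups in \eqref{decay} contributes a factor at most $Ce^{-s^b}$. Hence \eqref{range} holds with $a=1$.

The zeros of the Gaussian entire function $F(z)=\sum_j\zeta_jz^j/\sqrt{j!}$, with i.i.d.\ standard complex Gaussian $\zeta_j$, satisfy \eqref{decay} by \cite{NS}. We control the dependence on $k$ in the Appendix.

\begin{proposition}\label{gef}
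The zero set of $F$ satisfies $\rho^{(k)}\le k!$ and (B1) with $\theta=1/2$. It is therefore of class (B).
\end{proposition}

\subsection{Applications}

\begin{corollary}\label{apps}
Let $\cP$ be of class (B), and fix $r>0$ and $k\in\mathbb N$. Each of the following statistics is asymptotically normal, with variance $\Omega(n^{(d-1)/d})$:
\begin{itemize}
\item[(a)] the volume of $\bigcup_{x\in\cP_n}B_r(x)$;
\item[(b)] the number of $k$-cliques in the geometric graph of radius $r$ on $\cP_n$, unless $\cP$ a.s.\ has no such clique (here \eqref{decay} suffices);
\item[(c)] the total edge length of the undirected $k$-nearest neighbors graph on $\cP_n$;
\item[(d)] $H_n^\xi$, for any score with bounded $R$ that satisfies \eqref{S}, provided that the Janossy densities of $\cP$ in balls are a.e.\ positive and $H$ does not vanish on almost all finite sets.
\end{itemize}
\end{corollary}

\begin{proof}
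We check admissibility and non-degeneracy. If $R\le r_0$, then for $T\ge r_0$ the variable $\Delta_T$ equals $H(\mathcal Y)-H(\mathcal Y\setminus\{0\})$, where $\mathcal Y=\cP\cap\HH\cap B_{2r_0}$.

(a) Take the bounded score $\int_{B_r(x)}\X(B_r(y))^{-1}dy$. The point $re_1$ is at distance more than $r$ from every point of $\HH\setminus\{0\}$. Hence the add-one cost is always positive.

(b) The rightmost vertex of a clique has a positive add-one cost. Now apply Campbell's formula.

(c) Let $V(x)$ be the set of $k$ nearest neighbors of $x$, with ties broken lexicographically, and let $r_k(x)$ be the distance to the $k$th one. If there are fewer than $k$ other points, take all of them and put $r_k(x)=\infty$. Use the score
\[
\xi(x,\X)=\sum_{y\in V(x)}|x-y|\bigl(1-\tfrac12\1[x\in V(y)]\bigr).
\]
Then $R\le\lceil2r_k\rceil$ and $|\xi|\le k\min(r_k,\diam W_n)$. The cumulant bound \eqref{cum} for the constant score gives $\E(\cP(W_v)-\rho v)^{2m}=O(v^m)$, so $\PP(\cP(W_v)\le k)=O(v^{-\infty})$. For a cube $U$ of side $t$, put $U'=\bigcap_{x\in Q_0}(U+x)$, which contains a cube of side $t-1$. Then
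\[
\rho\,\PP_0(\cP(U)\le k)\le\E\bigl[\cP(Q_0)\1[\cP(U')\le k]\bigr]=O(t^{-\infty}).
\]
For $x\in W_n$ and $t\le\diam W_n$, the set $W_n\cap B_t(x)$ contains a cube of side $t/(2\sqrt d)$. This proves \eqref{S}.

Vertex degrees in this graph are bounded \cite[Lemma 8.4]{Yu}. Inserting a point $x$ therefore creates finitely many edges $xy_i$ (at least one) and deletes finitely many edges $y_j'y_j''$. The cost is $\sum_i|x-y_i|-\sum_j|y_j'-y_j''|$. While $x$ lies to the right of all the other points, this expression is strictly increasing in the first coordinate of $x$. So, for each combinatorial pattern, it vanishes only on a Lebesgue null set. The factorial moment measures are absolutely continuous, and hence $\lim_T\Delta_T\ne0$ $\PP_0$-a.s.

(d) Suppose that the pair is degenerate. Then a.s.\ every $x\in\cP$ has zero add-one cost in $\cP\cap(\HH+x)$. Apply this on the event $\cP\cap B_{t+2r_0}\subset B_t$, with $t$ arbitrary. By positivity of the Janossy densities, deleting the rightmost point does not change $H(\X)$, for almost every finite $\X$. Induction on $|\X|$ gives $H=0$ a.e.
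\end{proof}

Part (d) covers, for instance, the Morse critical point counts of \cite{BYY}. The positivity assumption holds in the main examples. For permanental processes it follows from the Cox representation. For the Ginibre process, the kernel $K_A$ restricted to a disc $A$ has norm less than $1$, and the Janossy densities are at least $\det(I-K_A)\rho^{(k)}$. For the zeros of $F$, condition on $F(x_1)=\dots=F(x_k)=0$. With positive probability $F$ is then uniformly close to $\prod_i(z-x_i)$ on $A$, and positivity follows from Rouch\'e's theorem and the Kac--Rice formula.

\section{Proof of mixing and of the decay for weighted measures}

\subsection{Proof of Theorem \ref{mix}}

We may assume $\alpha<1$. Write $\alpha=\frac12+4\eta$ and put
\[
K=s^\theta,\qquad J=\lfloor K^\eta\rfloor,\qquad m=\lceil K^{1/2+2\eta}\rceil,\qquad \delta=\theta\eta/5 .
\]
For large $s$ we have $J+m\le K$. Let $\X$ be either of the two random sets in the definition of $\beta(A,B)$. Its size $|\X|$ is at most a sum of $V\le2s^\delta\le K^{\eta/2}$ variables distributed as $\cP(W_1)$. By (B2),
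\begin{equation}\label{tail}
\PP(|\X|>u)\le CVe^{-(u/V)^\alpha},\qquad \E|\X|^k\le C(Vk^2)^k .
\end{equation}

With $T_m$ the Chebyshev polynomial, let
\[
p(x)=\frac{T_m(1-2(x-1)/K)}{T_m(1+2/K)} .
\]
Recall that $|T_m|\le1$ on $[-1,1]$ and $|T_m(u)|\le(2|u|)^m$ elsewhere. Also $T_m(1+2/K)\ge\frac12(1+2/\sqrt K)^m\ge\frac12e^{m/\sqrt K}$. Therefore
\[
p(0)=1,\qquad |p|\le2e^{-K^{2\eta}}\ \text{on }[1,K+1],\qquad |p(x)|\le x^m\ \text{for }x\ge1 .
\]
Given $F$ with $|F|\le1$, define
\[
\tilde F(\X)=\sum_{j=0}^Jp(|\X|-j)\sum_{Y\subset\X,\ |Y|=j}F(Y).
\]
The terms with $j>|\X|$ vanish, and the term with $j=|\X|$ equals $F(\X)$. Thus
\[
|F-\tilde F|\le\1[|\X|>J]+2(J+1)K^Je^{-K^{2\eta}}+(J+1)|\X|^{J+m}\1[|\X|>K].
\]
By \eqref{tail}, the first term has mean at most $CV\exp(-\frac12K^{\eta/4})$. The second term is at most $\exp(-\frac12K^{2\eta})$. By \eqref{tail} and the Cauchy--Schwarz inequality, the third has mean at most
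\[
\exp\bigl(CK^{1/2+2\eta}\log K-\tfrac12K^{1/2+3\eta}\bigr).
\]
So $\E|F-\tilde F|\le\frac13e^{-s^\delta}$ under both laws, for large $s$.

Next write $p(x)=\sum_{l\le m}b_l\binom xl$. The coefficient $b_l$ is the $l$th forward difference of $p$ at $0$. Since $|p|\le1$ on $\{0,\dots,m\}$, we have $|b_l|\le2^l$. Moreover
\[
\tilde F(\X)=\sum_{j\le J}\sum_{l\le m}\frac{b_l}{j!\,l!}\sum_{y_1,\dots,y_{j+l}\in\X\text{ distinct}}F(\{y_1,\dots,y_j\}).
\]
By (B1), the correlation functions of the two laws differ by at most $e^{-K}$ up to order $J+m$. Hence the two expectations of $\tilde F$ differ by at most
\[
\sum_{j,l}\frac{2^lV^{j+l}}{j!\,l!}\,e^{-K}=e^{3V-K}\le\tfrac13e^{-s^\delta}.\tag*{$\square$}
\]

\subsection{Weighted measures in general windows}

A \emph{window} is a translate of some $W_n$, or a set $\{y:\pm y_i\ge t_i\text{ for }i\in I\}$ with $I\subset\{1,\dots,d\}$ and any choice of signs. For a window $D$ put
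\[
\Xi_D=\sum_{x\in\cP\cap D}\xi(x,\cP\cap D)\,\delta_x .
\]
A \emph{cell measure at $z$} is the restriction to $Q_z$ of $\cP$ or of some $\Xi_D$. We write $|\lambda|$ for the variation of a signed measure $\lambda$.

\begin{lemma}\label{cells}
Let $(\xi,\cP)$ be admissible. The following hold for fixed $m,p,q$, uniformly in the windows and locations.
\begin{itemize}
\item[(a)] $\E\,|\Xi_D|(Q_z)^m\le C_m$.
\item[(b)] If $D$ and $D'$ agree on $B_t(z)$, then $\E\,|\Xi_D-\Xi_{D'}|(Q_z)^m=O((1+t)^{-\infty})$.
\item[(c)] Let $\lambda_i$ be a cell measure at $z_i$ for $i\le p+q$, and let $s$ be the distance between $\{z_i\}_{i\le p}$ and $\{z_i\}_{i>p}$. Then
\[
\E\bigl[\textstyle\bigotimes_{i\le p+q}\lambda_i\bigr]-\E\bigl[\bigotimes_{i\le p}\lambda_i\bigr]\otimes\E\bigl[\bigotimes_{i>p}\lambda_i\bigr]
\]
has total variation $O((1+s)^{-\infty})$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R_D(x)=\min(R(x,\cP\cap D),\diam D)$. With sums over $x\in\cP\cap D\cap Q_z$, we claim that
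\begin{equation}\label{camp}
\E\sum|\xi(x,\cP\cap D)|^m\le C_m,\qquad \E\sum\1[R_D(x)>t]=O(t^{-\infty}).
\end{equation}
For cubes this follows from \eqref{S} and Campbell's formula. An unbounded window agrees on $B_{t+\sqrt d}(z)$ with some cube of diameter larger than $t$. The event $\{R\le t\}$, and the score on that event, are the same for both. This gives the second bound, and also the first on letting $t\to\infty$.

With $N_z=\cP(Q_z)$ we have $|\Xi_D|(Q_z)^m\le N_z^{m-1}\sum|\xi|^m\le N_z^{2m-1}+\sum|\xi|^{2m}$. This proves (a).

Let $\Xi_D^t$ consist of the atoms of $\Xi_D$ with $R_D\le t$. By (a), \eqref{camp} and Cauchy--Schwarz,
\begin{equation}\label{trunc}
\E\,|\Xi_D-\Xi_D^t|(Q_z)^m=O(t^{-\infty}).
\end{equation}
On $Q_z$, the measure $\Xi_D^t$ is a function of $\cP\cap B_{t+\sqrt d}(z)$. It coincides there with $\Xi_{D'}^t$ if $D$ and $D'$ agree on $B_{t+\sqrt d+1}(z)$. (If one of the windows meets $Q_z$ and has diameter at most $t$, then $D=D'$ by convexity.) This proves (b).

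For (c) we may take $s$ large. First let the pair be of class (B), and put $t=s^{\delta/(2d)}$. By \eqref{trunc} and H\"older's inequality, we may replace every $\Xi_D$ by $\Xi_D^t$. Let $A$ and $B$ be the unions of the balls $B_{t+\sqrt d}(z_i)$ over the two groups. Theorem \ref{mix} applies to them with $s/2$ in place of $s$. For $|G|\le1$, the integral of $G$ against the product of the truncated measures is a function of $\cP\cap(A\cup B)$. By (a) it is bounded in $L^2$ under both laws in the definition of $\beta(A,B)$. Its two expectations therefore differ by at most $C\beta(A,B)^{1/2}$.

Now let the pair be of class (A1). Expand the scores and sort the tuples according to which points coincide. The integral becomes a finite combination of sums over distinct points, with bounded kernels supported within a fixed distance of the $z_i$. For large $s$ the two groups share no point. The difference of expectations is thus a finite sum of integrals of bounded functions, over sets of bounded volume, against the differences in \eqref{decay}.
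\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{var}(i)}

Let $c_D=\E[\Xi_D\otimes\Xi_D]-\E\Xi_D\otimes\E\Xi_D$. By Lemma \ref{cells}(c),
\begin{equation}\label{cov}
|c_D|(Q_z\times Q_w)=O((1+|z-w|)^{-\infty}).
\end{equation}
With $W=W_n$ we have $\Var\mu_n^\xi(f)=\iint f(x/L)f(y/L)\,c_W(dx,dy)$. Expand $f(y/L)$ to order $d$ about $x/L$. The remainder is at most $CL^{-d}|y-x|^d\epsilon(|y-x|/L)$, where $\epsilon$ is bounded and $\epsilon(0+)=0$. By \eqref{cov} and dominated convergence, it contributes $o(1)$.

Fix a multi-index $\alpha$ with $|\alpha|\le d$, and put
\[
\Gamma_D(dx)=\int_y(y-x)^\alpha c_D(dx,dy),\qquad r=d-|\alpha|,\qquad G=f\,\partial^\alpha f/\alpha!\in C^r(W_1).
\]
The corresponding term of the expansion is $L^{-|\alpha|}\int G(x/L)\,\Gamma_W(dx)$. It suffices to show that
\begin{equation}\label{goal}
\int G(x/L)\,\Gamma_W(dx)=\sum_{j=d-r}^da_jL^j+o(L^{d-r})
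\end{equation}
for some constants $a_j$.

The measures $\Gamma_D$ are translation covariant in $D$, charge no hyperplane, and satisfy $|\Gamma_D|(Q_z)\le C$. Furthermore,
\begin{equation}\label{loc}
|\Gamma_D-\Gamma_{D'}|(Q_z)=O((1+t)^{-\infty})\qquad\text{if $D$ and $D'$ agree on }B_t(z).
\end{equation}
To see this, use Lemma \ref{cells}(a),(b) for $y$ in cells within distance $t/2$ of $z$, and \eqref{cov} for the other cells.

Cut $W$ into $2^d$ cubes of side $L/2$. They are all treated alike, so we translate and consider the part $[0,L/2]^d$ of $W=[0,L]^d$. For $J\subset[d]=\{1,\dots,d\}$, let $O_J=\{y:y_i\ge0\text{ for }i\in J\}$. By \eqref{loc}, replacing $\Gamma_W$ by $\Gamma_{O_{[d]}}$ on $[0,L/2]^d$ costs $O(L^{-\infty})$. M\"obius inversion gives
\[
\Gamma_{O_{[d]}}=\sum_{I\subset[d]}\gamma_I,\qquad\gamma_I=\sum_{J\subset I}(-1)^{|I\setminus J|}\Gamma_{O_J}.
\]
The measure $\gamma_I$ is invariant under translations in the coordinates outside $I$. Hence $\gamma_I(dx)=\pi_I(dx_I)\,dx_{I^c}$ for a signed measure $\pi_I$, where $\pi_\emptyset$ is a constant.

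Let $z\in[0,\infty)^d$ and $i\in I$, and pair each $J\not\ni i$ with $J\cup\{i\}$. The two windows agree on $B_{z_i}(z)$, so \eqref{loc} gives $|\gamma_I|(Q_z)=O((1+z_i)^{-\infty})$. As $i\in I$ is arbitrary, $|\pi_I|$ has finite moments of all orders on $[0,\infty)^I$. Finally,
\[
\int_{[0,L/2]^d}G(x/L)\,\gamma_I(dx)=L^{d-|I|}\int_{[0,1/2]^{I^c}}\int_{[0,L/2]^I}G(x_I/L,u)\,\pi_I(dx_I)\,du .
\]
Expand $G$ to order $r$ in $x_I/L$, and extend the integrals of the monomials to $[0,\infty)^I$. This gives a combination of the powers $L^{d-|I|-l}$, $0\le l\le r$, with error $o(L^{d-|I|-r})$. Summing over $I$ proves \eqref{goal}. For $f\equiv1$ there are no Taylor remainders, and all other errors are $O(L^{-\infty})$. \hfill$\square$

\subsection{Proof of Theorem \ref{var}(ii)}

We shift the window by a small distance $h$. The points that enter through a facet are then far apart, and each contributes its own add-one cost. We detect these contributions with a test variable.

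Let $f$ be continuous at $x_0\in\mathsf F$, normalized so that $f(x_0)=1$. There are $\varepsilon>0$ and arbitrarily large $T$ with $\PP_0(|\Delta_T|>\varepsilon)>\varepsilon$. For such $T$ put $h=T^{-8d}$, $W=W_n$ and $W'=W+he_1$. Let
\[
Z=\int f((x-he_1)/L)\,\Xi_{W'}(dx)-\int f(x/L)\,\Xi_W(dx).
\]
By stationarity, $\Var Z\le4\Var\mu_n^\xi(f)$. We shall fix $T$, then a small $\kappa>0$, and then let $n\to\infty$. Let $\mathcal U$ be the set of $u\in\{L/2\}\times\mathbb Z^{d-1}$ with $|u/L-x_0|\le\kappa$. For $u\in\mathcal U$ define
\[
S=u+(0,h]\times[0,1)^{d-1},\qquad I(t)=(\Xi_{W'}-\Xi_W)(B_t(u)),\qquad G_u=\cP(S)\,I(2T).
\]
By Lemma \ref{cells}(a), every $L^p$ norm of $I(2T)$, $I(4T)$ and $G_u$ is $O(T^d)$.

\emph{The main term.} Let $M$ be the number of points of $\cP$ in $(W'\setminus W)\cap B_{5T}(u)$. Let $E$ be the event that $M\le1$ and that, for $D=W$ and $D=W'$, all $y\in\cP\cap D\cap B_{4T}(u)$ satisfy $R(y,\cP\cap D)\le T/2$. Since $\rho^{(2)}$ is bounded, \eqref{camp} gives
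\[
\PP(M\ge1)\le ChT^d,\qquad\PP(E^c)\le Ch^2T^{2d}.
\]
On $E\cap\{M=0\}$ we have $I(2T)=I(4T)=0$. Suppose that $E$ occurs and that $S$ contains a point $x\in\cP$. Inside $B_{5T}(u)$, the set $\cP\cap W'$ then agrees with $\cP\cap(\HH+x)$, and $\cP\cap W$ agrees with the same set minus $x$. Within $B_{4T}(u)$, the scores of points farther than $T/2$ from $x$ are the same in both. Hence $I(2T)=I(4T)=\Delta_T(\cP-x)$. It follows that, on $E$,
\[
G_u\,I(4T)\ge\varepsilon^2\sum_{x\in\cP\cap S}\1\bigl[|\Delta_T(\cP-x)|>\varepsilon\bigr].
\]
The right side has mean at least $\varepsilon^3\rho h$. By H\"older's inequality, the contribution of $E^c$ to the mean of either side is at most $CT^{2d}\PP(E^c)^{7/8}\le Ch^{7/4}T^{4d}$. Both $G_u$ and $I(4T)$ vanish outside $E^c\cup\{M\ge1\}$, so
\[
|\E G_u\ \E I(4T)|\le C\bigl(T^d(hT^d)^{7/8}\bigr)^2\le Ch^{7/4}T^{4d}.
\]
Since $h^{7/4}T^{4d}=hT^{-2d}$, we obtain
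\[
\Cov(G_u,I(4T))\ge(\varepsilon^3\rho-CT^{-2d})\,h .
\]

\emph{The remaining terms.} The variable $G_u$ is a sum of $O(T^d)$ products of integrals against cell measures located within $2T+\sqrt d$ of $u$. By Lemma \ref{cells}(c), its covariance with the part of $Z$ coming from outside $B_{4T}(u)$ is $O(T^{-\infty})=o(h)$. Fix $T$ so large that this covariance and the main term together are at least $\varepsilon^3\rho h/2$.

For large $n$, the part of $Z$ coming from $B_{4T}(u)$ differs from $I(4T)$ in $L^2$ by at most $C_T\sup_{|x-x_0|\le2\kappa}|f(x)-1|$. Choosing $\kappa$ small, we get
\[
\Cov(G_u,Z)\ge\varepsilon^3\rho h/4\qquad\text{for all $u\in\mathcal U$ and all large $n$.}
\]
Lemma \ref{cells}(c) also gives $\Var\sum_{u\in\mathcal U}G_u\le C_T|\mathcal U|$. By Cauchy--Schwarz, $\Var Z\ge c|\mathcal U|\ge c'L^{d-1}$. \hfill$\square$

\subsection{Proof of Theorem \ref{clt}}

By Theorem \ref{var}, cases (ii) and (iii) imply \eqref{vlb}, with $\nu=1/d$ and $\nu=(d-1)/d$ respectively. For case (i) we use the cumulant method, as in \cite{BYY,NS}.

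Write $\mu_n^\xi(f)=\sum_{z\in\mathbb Z^d}X_z$, where $X_z=\int_{Q_z}f(x/L)\,\Xi_{W_n}(dx)$. Only $O(n)$ terms are non-zero. Any $z_1,\dots,z_k$ of diameter $s>0$ can be split into two groups at distance at least $s/k$. The joint cumulant of $X_{z_1},\dots,X_{z_k}$ is a fixed polynomial in their mixed moments, and it vanishes when the two groups are independent. By Lemma \ref{cells}(a),(c) it is therefore $O((1+s)^{-\infty})$. Summing over the $z_i$, we find that the $k$th cumulant satisfies
\begin{equation}\label{cum}
\operatorname{cum}_k\bigl(\mu_n^\xi(f)\bigr)=O(n),\qquad k\ge1 .
\end{equation}
Under \eqref{vlb}, the cumulants of the standardized statistic tend to $0$ for all $k>2/\nu$. By \cite[Theorem 1]{Ja}, a standardized sequence whose cumulants of all sufficiently large orders tend to $0$ converges in law to $N$. \hfill$\square$

\subsection{Proof of Theorem \ref{sharp}(i)}

We construct a Cox process that contains hidden signs. Correlation functions of low order do not see the signs, but hole probabilities do. Here and in the next subsection we use the following consequence of the Fock space representation \cite{LP}. If $Y$ is a square integrable functional of a Poisson process with intensity measure $\lambda$, and $D_xY$ is its add-one cost, then
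\begin{equation}\label{chaos}
\Var Y\ge\int(\E D_xY)^2\,\lambda(dx).
\end{equation}

\emph{Step 1: two measures with many common moments.} For a large integer $m$, put $\eta=1/\log m$ and $z_i=\eta^2i^{2+\eta}$ for $1\le i\le m$. Define
\[
\sigma=\delta_0-\sum_{i=1}^mw_i\delta_{z_i},\qquad w_i=\prod_{l\ne i}\frac{z_l}{z_l-z_i}.
\]
By Lagrange interpolation, the positive and negative parts $\sigma^\pm$ of $\sigma$ have the same moments of orders $0,\dots,m-1$. We have $q^{2+\eta}-1\ge q^\eta(q^2-1)$ for $q>1$, and $1-q^{2+\eta}\ge1-q^2$ for $q<1$. Therefore
\[
|w_i|\le\prod_{l<i}\Bigl(\frac li\Bigr)^\eta\prod_{l\ne i}\frac{l^2}{|l^2-i^2|}
=\Bigl(\frac{i!}{i^i}\Bigr)^\eta\frac{2\,m!^2}{(m-i)!\,(m+i)!}\le2e^{-\eta(i-1)/2}.
\]
Since $z_i\le e(\eta i)^2$, it follows that
\begin{equation}\label{smom}
\int z^k\,d|\sigma|\le C^{k+1}k!^2\log m,\qquad k\ge0 .
\end{equation}

Let $E_l$ be i.i.d.\ standard exponential variables. The formula for the law of a sum of exponential variables gives
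\[
\hat\sigma(v):=\int e^{-vz}\,d\sigma=\PP\Bigl(\sum_{l\le m}E_l/z_l\le v\Bigr)\ge0 .
\]
For any $J\ge1$, Markov's inequality applied to the terms with $l>J$ gives
\[
\PP\Bigl(\sum_lE_l/l^2\le4/J\Bigr)\ge\frac12\prod_{l\le J}\PP(E_l\le2l^2/J^2)\ge\frac12(2e^2)^{-J}.
\]
As $z_l\ge\eta^2l^2$, we may take $J$ of order $\log m$ and conclude that, with $C=C(c)$,
\begin{equation}\label{lap}
\hat\sigma(v)\ge m^{-C}\qquad\text{for }v\ge c\log m .
\end{equation}

\emph{Step 2: the process.} Let $A$ be an integer, to be chosen below, and let $m_1<m_2<\cdots$ grow sufficiently fast. Write $\sigma_j$ for the measure above with $m=m_j$. Put $r_j=(\log m_j)^{1/d}$ and $\ell_j=m_j^A$. We require in particular that $r_j\ge r_{j-1}+\ell_{j-1}$.

For each $j$ take an independent Poisson process of intensity $\ell_j^{-d}$. Put $\varepsilon_j(u)=+$ if it has a point in $B_{\ell_j}(u)$, and $\varepsilon_j(u)=-$ otherwise. Given these signs, let $\Phi_j$ be independent Poisson processes on $\R^d\times[0,\infty)$ with intensities $m_j^{-1}du\,\sigma_j^{\varepsilon_j(u)}(dz)$. Let $\cP$ be the Cox process directed by
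\[
\Lambda(x)=1+\sum_j\sum_{(u,z)\in\Phi_j}z\,\1[|x-u|\le r_j].
\]
Given the signs, level $j$ contributes
\[
m_j^{-1}\int_{\bigcap_iB_{r_j}(x_i)}\int z^k\,\sigma_j^{\varepsilon_j(u)}(dz)\,du\le C^kk!^2\,m_j^{-1}\log^2m_j
\]
to the joint cumulant of $\Lambda(x_1),\dots,\Lambda(x_k)$. Summing over the set partitions $\pi$ of $\{1,\dots,k\}$, we have $\sum_\pi\prod_{I\in\pi}|I|!^2\le2^kk!^2$. The moment--cumulant formula thus gives $\rho^{(k)}=\E\prod_i\Lambda(x_i)\le C^kk!^2$.

Given a large $s$, modify the model in two ways. Delete the levels with $r_j>s/10$, and set $\varepsilon_j\equiv+$ on the remaining levels with $\ell_j>s/10$. The modified correlation functions factorize exactly at distance $s$. The deletions change the conditional cumulants of order $k$ by at most $C^kk!^2e^{-cs^d}$. Fixing $\varepsilon_j$ changes them only if $k\ge m_j>(s/10)^{1/A}$, and in that case $1\le e^ke^{-(s/10)^{1/A}}$. Hence the modification changes $\rho^{(k)}$ by at most $C^kk!^2\exp(-cs^{1/A})$. This proves \eqref{range} with $a=2$ and $b=1/(2A)$. By \eqref{counts}, $\E\exp(c\,\cP(B_1)^{1/2})<\infty$.

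\emph{Step 3: the score.} Put $M_j=\lceil\sqrt{r_j}\,\rceil$; these integers are distinct. For $x\in\X$ define
\[
\xi(x,\X)=K+\sum_j\1[\X(B_1(x))=M_j]\;g_j\bigl(\1[\X(B_{r_j}(x+5r_je_1))=0]\bigr),
\]
where each $g_j(t)$ is one of the four functions $\pm1,\pm t$. Then $|\xi-K|\le1$ and $R(x,\X)\le6\,\X(B_1(x))^2$.

The reduced Palm law at $x_1,\dots,x_l$ is obtained by weighting $\PP$ with $\prod_i\Lambda(x_i)/\rho^{(l)}$, and $\rho^{(l)}\ge1$. By Cauchy--Schwarz, $\PP_{x_1,\dots,x_l}(R(x_1,\cP_n)>t)\le C_l\exp(-ct^{1/4})$, uniformly in $n$ and the $x_i$. For $x\in W_n$,
\[
D_xH_n^\xi\ge K-1-2\,\#\{y\in\cP:|x-y|\le6\,\cP(B_1(y))^2\},
\]
and the last count has finite mean. Choose $K$, independently of the $g_j$, so that $\E D_xH_n^\xi\ge1$. Apply \eqref{chaos} conditionally on $\Lambda$, and use $\Lambda\ge1$. This gives $\Var H_n^\xi\ge n$.

\emph{Step 4: the score detects the signs.} Suppose that $g_1,\dots,g_{j-1}$ have been chosen. Let $\cP^\pm$ be the model with levels up to $j$ and with $\varepsilon_j\equiv\pm$. Let $\tau^\pm$ be the intensity of the points $x\in\cP^\pm$ with $\cP^\pm(B_1(x))=M_j$, and let $\chi^\pm=\PP(\cP^\pm(B_{r_j})=0)$. We have $\Lambda\ge1$ and $\E\Lambda(0)\le C$, so Jensen's inequality gives
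\[
\tau^+\ge c^{M_j}/M_j!\ge m_j^{-C},\qquad\chi^-\ge m_j^{-C}.
\]
Put $v(u)=\operatorname{Vol}(B_{r_j}\cap B_{r_j}(u))$, which is at least $c\log m_j$ for $|u|\le r_j$. The Poisson Laplace functional and \eqref{lap} give
\[
\log(\chi^+/\chi^-)=m_j^{-1}\int\hat\sigma_j(v(u))\,du\ge m_j^{-C}.
\]
Thus $\tau^+(\chi^+-\chi^-)\ge2m_j^{-A_0}$, for an integer $A_0$ that depends only on $d$. We take $A=A_0+3$.

Let $\lambda_j^\pm$ be the mean total score per unit volume of $\cP^\pm$, using only the terms of $\xi$ up to index $j$. The process $\cP^\pm$ has range of dependence $2r_j$, so it is independent on the two balls in the $j$th term. That term therefore contributes $\tau^\pm$ if $g_j=1$, and $\tau^\pm\chi^\pm$ if $g_j(t)=t$. Now
\[
\tau^+(\chi^+-\chi^-)\le|\tau^+\chi^+-\tau^-\chi^-|+|\tau^+-\tau^-|,
\]
and the sign of $g_j$ is free. So one of the four choices gives $|\lambda_j^+-\lambda_j^-|\ge m_j^{-A_0}$. We make that choice.

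\emph{Step 5: the limit.} Let $W_{n_j}$ have side $m_j^{A-1}=o(\ell_j)$. If the $m_j$ grow fast enough, the following hold with probability tending to $1$:
\begin{itemize}
\item the sign $\varepsilon_j$ is constant within distance $r_j$ of $W_{n_j}$;
\item no ball of a level above $j$ meets $W_{n_j}$;
\item no point of $\cP_{n_j}$ has $M_{j+1}$ or more points within distance $1$.
\end{itemize}
So the law of $H_{n_j}^\xi$ is within $o(1)$, in total variation, of a mixture of the laws of the statistics $H^\pm$ of the two truncated models. The weights $\PP(\varepsilon_j(0)=\pm)$ lie in $(0,1)$ and do not depend on $j$. The truncated scores are bounded and have range $O(r_j)$. Hence
\[
\E H^\pm=n_j\lambda_j^\pm+O(r_jn_j^{1-1/d}),\qquad\Var H^\pm=O(n_jr_j^d).
\]
Both the error in the mean and the standard deviation are $o(n_jm_j^{-A_0})$. Therefore
\[
\frac{H_{n_j}^\xi-n_j\lambda_j^-}{n_j(\lambda_j^+-\lambda_j^-)}
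\]
converges in law to a non-constant Bernoulli variable. By convergence of types, no affine normalization has a normal limit. \hfill$\square$

\subsection{Proof of Theorem \ref{sharp}(ii)}

Here the scores vanish in the bulk, and $f$ selects a layer near the boundary in which only rare, large scores occur.

\emph{The process.} We start from Matheron's dead leaves model. Take a unit Poisson process on $\R^d\times(0,\infty)$, and regard the last coordinate as time. Keep the position of a point if it is the earliest point in some closed unit ball. Then every closed unit ball contains a kept point, and the rule at $x$ depends only on $B_2(x)$. A point $(x,t)$ can be kept only if one of finitely many fixed balls of radius $1/2$ near $x$ is empty up to time $t$. This has probability at most $Ce^{-ct}$. By the Mecke formula, the $k$-point function is at most $\int Ce^{-c\max_it_i}\,dt_1\cdots dt_k\le C^kk!$.

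Let $\cP$ be the union of this process and an independent unit Poisson process on $\R^d$. Its correlation functions are at most $C^kk!$, and they factorize for $s>4$. So $\cP$ is of class (B).

\emph{The score.} Let $w(t)=\max(\{1\}\cup\{g(n):n\le(7t)^d\})$, which is non-decreasing and $t^{o(1)}$. Take $r_1$ large and $\varepsilon$ small, and put
\[
L_j=\lceil e^{r_j}\rceil,\qquad r_{j+1}=L_j^2,\qquad h_j=r_j\,w(L_j)^{d-1},\qquad\delta_j^d=\varepsilon/(r_jL_j^{d-1}).
\]
For $x\in\X$ define
\begin{gather*}
\chi_r(x,\X)=\1\bigl[\X(B_1(x+re_1))\ge1,\ \X(B_1(x+2re_1))=0\bigr],\\
\xi(x,\X)=\chi_4(x,\X)+\sum_{j\ge1}h_j\,\X(B_{\delta_j}(x)\setminus\{x\})\,\chi_{r_j}(x,\X).
\end{gather*}
The variable $\cP(B_{\delta_j}\setminus\{0\})$ has $m$th moment at most $C_m/L_j$ under $\PP_0$, while $r_j$ and $h_j$ are $L_j^{o(1)}$. Hence \eqref{S} holds.

For $x\in W_n$, call $L/2-x_1$ the \emph{depth} of $x$. Let $L\ge4$ and $|x_i|\le L/4$ for $i\ge2$. Since every unit ball contains a point of $\cP$, we have $\chi_r(x,\cP_n)=1$ at depths in $[r+1,2r-1)$, and $\chi_r(x,\cP_n)=0$ at depths outside $[r-1,2r+1]$.

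\emph{The test function.} For $x\in W_1$ put $u=1/2-x_1$. Inside the set $\{0<u\le1/4,\ \max_{i\ge2}|x_i|\le1/4\}$, consider
\[
U=\Bigl\{\max_{i\ge2}|x_i|\le u\,w(1/u)\Bigr\},\qquad S_j=\{r_j+1\le uL_j<2r_j-1\}.
\]
Let $f$ be the indicator of $U\cup\bigcup_jS_j$.

Insert a point $x\in LU$ at a depth in $[5,7)$. Its own score is at least $1$. No other score counted by $f$ decreases, because a unit ball containing $x$ lies in $W_n$ and is already occupied. For large $n$, these locations $x$ have total volume at least $w(L/7)\ge g(n)$. Applying \eqref{chaos} to the Poisson component gives $\Var\mu_n^\xi(f)\ge g(n)$.

Now take $n=L_j^d$. For $i>j$, the set $L_jS_i$ lies at depths less than $1$. For $i<j$, it lies at depths strictly between $2r_j+1$ and $r_{j+1}-1$. All scores vanish on these sets. The points of $L_jU$ have total score with mean at most
\[
Cw(L_j)^{d-1}\Bigl(1+\sum_ir_i^dh_i\delta_i^d\Bigr)=o(h_j).
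\]
On $L_jS_j$ only the $j$th term of $\xi$ is active. Thus
\[
\E\,\bigl|\mu_n^\xi(f)/h_j-N_j\bigr|\to0,\qquad N_j=\sum_{x\in\cP\cap L_jS_j}\cP(B_{\delta_j}(x)\setminus\{x\}).
\]
We have $\E N_j\le C\varepsilon\le1/2$. The slab $L_jS_j$ contains at least $c\varepsilon\delta_j^{-2d}$ disjoint cubes of diameter $\delta_j$. Each of them independently contains two Poisson points with probability at least $c\delta_j^{2d}$. So $\PP(N_j\ge1)$ is bounded away from $0$. Along a subsequence, $\mu_n^\xi(f)/h_j$ therefore converges in law to a non-constant integer-valued variable. Convergence of types completes the proof. \hfill$\square$

\section{Appendix: proof of Proposition \ref{gef}}

Let $\mathcal F$ be the space of entire functions with norm $\|g\|^2=\pi^{-1}\int|g(z)|^2e^{-|z|^2}dz<\infty$. It has the orthonormal basis $z^j/\sqrt{j!}$, and the maps $g\mapsto g(z+w)e^{-z\bar w-|w|^2/2}$ are unitary. The covariances of the values and derivatives of $F$ are the inner products of the vectors that represent the corresponding functionals on $\mathcal F$. For distinct $x_1,\dots,x_k$, let $p$ be the Gaussian density of $((F(x_i))_i,(F'(x_i))_i)$. The Kac--Rice formula \cite{NS} states that
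\begin{equation}\label{KR}
\rho^{(k)}(x_1,\dots,x_k)=\int_{\mathbb C^k}\prod_i|\zeta_i|^2\,p(0,\zeta)\,d\zeta .
\end{equation}

\emph{The upper bound.} By \eqref{KR}, H\"older's inequality and the moments of a complex Gaussian variable,
\[
\rho^{(k)}\le\frac{k!}{\pi^k}\prod_i\frac{\Var(F'(x_i)\mid F(x_j),\ j\le k)}{\Var(F(x_i)\mid F(x_j),\ j<i)} .
\]
The $i$th numerator is the supremum of $|g'(x_i)|^2$ over functions $g$ with $\|g\|\le1$ that vanish at all the $x_j$. For such $g$, the function $g(z)/(z-x_i)$ has norm at most $1$, as one sees by translating $x_i$ to $0$ and comparing Taylor coefficients. It vanishes at $x_j$ for $j\ne i$ and equals $g'(x_i)$ at $x_i$. Hence every ratio is at most $1$, and $\rho^{(k)}\le k!$. By \eqref{counts}, (B2) holds.

\emph{The decay.} We follow the Gaussian comparison of \cite{NS}, keeping track of $k$. Let $X,Y$ be sets at distance at least $s$, with $k=|X|+|Y|\le\sqrt s$ and $s$ large. Let $V_X$ be the orthogonal complement of the functions that vanish to second order on $X$. It is spanned by the vectors representing $g(x)$ and $g'(x)$ for $x\in X$. We claim that every unit vector $u\in V_X$ satisfies
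\begin{equation}\label{pt}
|u(w)|e^{-|w|^2/2}\le e^{-t}\qquad\text{whenever }t:=d(w,X)\ge s/2 .
\end{equation}
By translation we may take $w=0$. Put
\[
P(z)=\prod_{x\in X}\bigl(1-(z/x)^l\bigr)^2,\qquad l=\lfloor t^2/(2e^2k)\rfloor ,
\]
and note that $l\ge2t$. Since $u\perp P$, we have $|u(0)|=|\langle u,1-P\rangle|$. This is at most
\[
\|1-P\|\le\sum_{j=1}^{2k}\binom{2k}jt^{-lj}\sqrt{(lj)!}\le(1+e^{-l})^{2k}-1\le e^{-t},
\]
which proves \eqref{pt}.

Integrating \eqref{pt}, we see that the region $\{d(\cdot,X)\ge s/2\}$ contributes at most $Ckse^{-s}$ to $\|u\|^2$. The same holds for $Y$, and the two regions cover the plane. Thus $|\langle u,v\rangle|\le\epsilon:=e^{-s/3}$ for all unit vectors $u\in V_X$ and $v\in V_Y$.

The covariance matrix of $p$ therefore lies between $(1-\epsilon)\Gamma_0$ and $(1+\epsilon)\Gamma_0$, where $\Gamma_0$ is its block diagonal part for the splitting into $X$ and $Y$. Compare the two Gaussian densities in \eqref{KR} and rescale $\zeta$. This gives
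\[
\Bigl(\frac{1-\epsilon}{1+\epsilon}\Bigr)^{2k}\le\frac{\rho^{(k)}(X\cup Y)}{\rho^{(|X|)}(X)\,\rho^{(|Y|)}(Y)}\le\Bigl(\frac{1+\epsilon}{1-\epsilon}\Bigr)^{2k}.
\]
The left side of \eqref{decay} is then at most $Ck\,k!\,e^{-s/3}\le e^{-\sqrt s}$. \hfill$\square$

\end{document}
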